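\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}

\title{The Coxeter symmetries of Saalsch\"utzian ${}_4F_3(1)$ series\\
without integrals or summation theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mishev proved that a combination $L$ of two Saalsch\"utzian ${}_4F_3(1)$
series is invariant under $W(D_5)$ and satisfies $220$ three-term relations
governed by $W(D_6)$. We prove the full theorem directly from the series.
Two identities between rational functions give a recurrence for $L$ whose
coefficients are visibly symmetric and, on an open set, positive. Along this
recurrence $L$ is asymptotic to the first term of its series, and positivity
then forces $L$ to be symmetric. The three-term relations come from
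$(X-Y)+(Y-Z)+(Z-X)=0$. No integral and no hypergeometric summation or
transformation formula is used.
\end{abstract}

\section{The theorem and earlier proofs}

Let $V$ be the set of $x=(a,b,c,d;e;f,g)\in\C^7$ with $e+f+g-a-b-c-d=1$.
Throughout, $\alpha$ runs over the four parameters $a,b,c,d$, and
\[
P_s=\prod_\alpha\Gamma(1+\alpha-s),\qquad Q_s=\prod_\alpha\Gamma(s-\alpha).
\]
Mishev's function on $V$ is
\[
L(x)=\frac1{\sin\pi e}\left(
\frac{{}_4F_3\!\left[\genfrac{}{}{0pt}{}{a,\,b,\,c,\,d}{e,\,f,\,g};1\right]}
{P_e\,\Gamma(e)\Gamma(f)\Gamma(g)}
-\frac{{}_4F_3\!\left[\genfrac{}{}{0pt}{}
{1+a-e,\,1+b-e,\,1+c-e,\,1+d-e}{2-e,\,1+f-e,\,1+g-e};1\right]}
{P_1\,\Gamma(2-e)\Gamma(1+f-e)\Gamma(1+g-e)}\right).
\]
It extends to an entire function on $V$ (Section~\ref{s:summand}).
Define $A\in GL(7,\C)$ by
\[
Ax=(a,\,b,\,g-c,\,g-d;\ e+g-c-d;\ f+g-c-d,\ g).
\]
For $x\in V$ the fifth and sixth entries equal $1+a+b-f$ and $1+a+b-e$.
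We identify permutations with permutation matrices, so that for example
$(123)x=(c,a,b,d;e;f,g)$. The groups
\[
\Sigma=\langle(12),(23),(34),(67)\rangle,\qquad
G=\langle\Sigma,A\rangle,\qquad M=\langle G,(56)\rangle
\]
preserve $V$, and $L$ is obviously invariant under $\Sigma$. Finally put
$B=(123)A$, $C=(123)(67)A$, and
\begin{gather*}
w_0x=(1-a,\,1-b,\,1-c,\,1-d;\ 2-e;\ 2-f,\,2-g),\\
L_6=L(x),\qquad L_5=L((56)x),\qquad L_4=L((57)x),\qquad L_{\bar6}=L(w_0x).
\end{gather*}

\begin{theorem}[Mishev \cite{M}]\leavevmode
\begin{enumerate}
\item[(i)] $L(Ax)=L(x)$ on $V$. Hence $L$ is invariant under $G$.
\item[(ii)] $G\cong W(D_5)$ and $M\cong W(D_6)$, of orders $1920$ and
$23040$. The central involution of $M$ acts on $V$ as $w_0$.
\item[(iii)] $\Sigma$ consists of all the permutation matrices in $G$. The
invariances $L(x)=L(\mu x)$ fall into six types, one for each double coset
$\Sigma\mu\Sigma$ in $G$:
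\[
\begin{array}{c|c|l}
\mu&|\Sigma\mu\Sigma|/48&\mu x\\ \hline
I&1&(a,\,b,\,c,\,d;\ e;\ f,\,g)\\
A&12&(a,\,b,\,g-c,\,g-d;\ 1+a+b-f;\ 1+a+b-e,\,g)\\
C^2&12&(1+a-e,\,g-c,\,a,\,f-c;\ 1+a-c;\ 1+a+b-e,\,1+a+d-e)\\
C^3&12&(1+d-e,\,1+a-e,\,g-c,\,g-b;\\
&&\qquad 1+g-b-c;\ 1+a+d-e,\,1+g-e)\\
B^3&2&(g-a,\,g-b,\,g-c,\,g-d;\ 1+g-f;\ 1+g-e,\,g)\\
C^4&1&(1+c-e,\,1+d-e,\,1+a-e,\,1+b-e;\\
&&\qquad 2-e;\ 1+g-e,\,1+f-e)
\end{array}
\]
\item[(iv)] Call a triple of distinct right cosets of $G$ in $M$
\emph{coherent} if no two of them are interchanged by $w_0$. The $220$
triples form two $M$-orbits: $160$ coherent and $60$ incoherent. For each
triple, the three corresponding functions $L(\mu x)$ satisfy a linear
relation. It is obtained by a substitution $x\mapsto\nu x$, $\nu\in M$, from
\begin{equation}\label{coh}
\frac{\sin\pi(f-g)}{Q_e}L_6+\frac{\sin\pi(g-e)}{Q_f}L_5
+\frac{\sin\pi(e-f)}{Q_g}L_4=0
\end{equation}
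in the coherent case, and in the incoherent case from
\begin{multline}\label{incoh}
\frac{\sin\pi g\,\sin\pi(f-g)}{P_fQ_e}L_6
+\left(\frac{\sin\pi g\,\sin\pi(g-e)}{P_fQ_f}
+\frac{\sin\pi f\,\sin\pi(e-f)}{P_gQ_g}\right)L_5\\
+\frac{\sin\pi(e-f)\,\sin\pi(f-g)}{P_1Q_g}L_{\bar6}=0.
\end{multline}
\end{enumerate}
\end{theorem}

In \cite{M} the middle coefficient of \eqref{incoh} is written out using
$1/(P_sQ_s)=\pi^{-4}\prod_\alpha\sin\pi(s-\alpha)$.

\paragraph{Earlier proofs.}
The substance of the theorem is (i). The two simplest earlier proofs known to
me are the following.

Mishev \cite{M} writes $L$ as a Barnes integral, using residues and estimates
on large semicircles. He applies Barnes' first lemma twice to get a triple
contour integral, changes the order of integration, and applies the lemma a
third time. He then identifies the groups and double cosets by checking
Coxeter relations and counting $7\times7$ matrices, and derives (iv) from
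another Barnes integral.

The older route, of Bailey and Whipple \cite{W}, uses Bailey's formula
\cite[7.5(3)]{B}. That formula expresses $L$ as a very-well-poised
${}_7F_6(1)$, and (i) follows by permuting the parameters of the ${}_7F_6$.
Here the work lies in Bailey's formula, which is usually obtained from Barnes
integrals or as a limit of a ${}_9F_8$ transformation.

Green, Mishev and Stade \cite{GMS} quote the theorem and extend it. Related
symmetries are proved by van de Bult, Rains and Stokman \cite{BRS} for
elliptic, hyperbolic and basic analogues, and by Venkatesh and Wang \cite{VW}
for the tetrahedral symbol. Both of these papers work with integral
representations.

\paragraph{What is new.}
The contribution of this note is the proof of (i) in Section~\ref{s:two}. It
replaces the integrals and the classical evaluations by one telescoping sum,
one dominated limit and a positivity argument. The identity (i) is not
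reduced to any simpler hypergeometric identity, and no multiple sum or
computer calculation occurs. Parts (ii)--(iv) are then proved by short direct
arguments. Besides basic facts on holomorphic functions, the whole paper uses
only that $1/\Gamma$ is entire with zeros $0,-1,-2,\dots$, and that
\begin{equation}\label{gamma}
\Gamma(z+1)=z\Gamma(z),\qquad
\Gamma(z)\Gamma(1-z)=\frac{\pi}{\sin\pi z},\qquad
\Gamma(n+z)\sim n^z\,\Gamma(n),
\end{equation}
the last as $n\to\infty$, locally uniformly in $z$.

The following ingredients are not new. Contiguous relations like those of
Lemma~\ref{l:rec} are familiar from the theory of Wilson and associated
Wilson polynomials \cite[\S3.7]{AAR}, \cite{ILVW,Ma}. Proving a
nonterminating identity from a recurrence and a limit is an old strategy; see
Koornwinder \cite{K} and Chen, Hou and Mu \cite{CHM}. The latter authors also
use the cancellation of boundary terms between two series. They prove the
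${}_8\phi_7$ analogue of (i) from a computer-generated recurrence and a
${}_3\phi_2$ transformation. The coordinates of Section~\ref{s:groups} go
back to Whipple \cite{W}, and the description of the groups by signed
permutations is recorded in \cite[\S3]{GMS}.

\section{One summand for both series}\label{s:summand}

Call $x\in V$ \emph{generic} if no two of $a,b,c,d,1,e,f,g$ differ by an
integer. For generic $x$ and $p\in\{1,e,f,g\}$ put
\[
T_x(t)=\frac{\Gamma(a+t)\Gamma(b+t)\Gamma(c+t)\Gamma(d+t)}
{\Gamma(1+t)\Gamma(e+t)\Gamma(f+t)\Gamma(g+t)},\qquad
S_p=\sum_{t\in\Z-p}T_x(t).
\]
The terms with $t+p\le0$ vanish. By \eqref{gamma} and the equation of $V$,
we have $T_x(k-p)\sim k^{-2}$ as $k\to\infty$, so $S_p$ converges absolutely.
The definition of $L$ reads
\begin{equation}\label{def}
N(x)L(x)=S_1-S_e,\qquad\text{where } N(x)=P_1P_e\sin\pi e.
\end{equation}

For integers $k\ge0$, the terms $T_x(k)/(P_1P_e)$ and $T_x(k+1-e)/(P_1P_e)$
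are entire in $x\in V$, and they are $O(k^{-2})$ locally uniformly. So
$(S_1-S_e)/(P_1P_e)$ is entire. It vanishes when $e\in\Z$, because the two
sums then coincide. Hence $L$ is entire.

\section{The two-term relation: proof of (i)}\label{s:two}

We use three translations of $V$:
\[
u:\ (a,f)\mapsto(a+1,f+1),\qquad v:\ (a,e)\mapsto(a-1,e-1),\qquad r=u+v.
\]
The other parameters are unchanged. We regard $u,v,r$ as vectors in $\Z^7$.

\begin{lemma}\label{l:rec}
For generic $x\in V$,
\begin{align}
L(x)&=a(1+f-e)\,L(x+u)\notag\\
&\qquad+(f-a)(1+b-e)(1+c-e)(1+d-e)\,L(x+r),\label{R1}\\
L(x-v)&=(g-a-1)(f-e)\,L(x)\notag\\
&\qquad+(1+a-e)(f-b)(f-c)(f-d)\,L(x+u).\label{R2}
\end{align}
\end{lemma}

\begin{proof}
By $\Gamma(z+1)=z\Gamma(z)$, the translations change $T$ and $N$ as follows:
\[
\renewcommand{\arraystretch}{2}
\begin{array}{c|ccc}
x'&x+u&x+r&x-v\\ \hline
T_{x'}(t)/T_x(t)&\dfrac{a+t}{f+t}&\dfrac{e-1+t}{f+t}&\dfrac{a+t}{e+t}\\
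N(x')/N(x)&a(1+a-e)&-\prod_\alpha(1+\alpha-e)&\dfrac{-a}{(b-e)(c-e)(d-e)}
\end{array}
\]
Write $\Delta F=\sum_{t\in\Z}F(t)-\sum_{t\in\Z-e}F(t)$. The translations do
not change the set $\Z-e$, so $\Delta T_{x'}=N(x')L(x')$ for $x'=x$ and for
the three points in the table.

The identity $(1+a-e)(f+t)=(1+f-e)(a+t)-(f-a)(e-1+t)$ gives
\[
(1+a-e)\,T_x=(1+f-e)\,T_{x+u}-(f-a)\,T_{x+r}.
\]
Apply $\Delta$ and divide by $(1+a-e)N(x)$ to get \eqref{R1}.

For \eqref{R2} we use the partial fraction expansion
\begin{multline*}
\frac{(a+t)(b+t)(c+t)(d+t)}{(e+t)(f+t)}-t(t+g-1)\\
=a(g-a-1)+\frac{(b-e)(c-e)(d-e)}{f-e}\cdot\frac{a+t}{e+t}
+\frac{(f-b)(f-c)(f-d)}{f-e}\cdot\frac{a+t}{f+t}.
\end{multline*}
To check it, note that both sides are bounded at $t=\infty$, since
$a+b+c+d-e-f=g-1$. They have the same residues at $t=-e$ and $t=-f$, and they
agree at $t=-a$. Multiply by $(f-e)T_x(t)$ and put $H(t)=t(t+g-1)T_x(t)$. The
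result is the identity of meromorphic functions
\begin{multline*}
(f-e)\bigl(H(t+1)-H(t)\bigr)=a(g-a-1)(f-e)\,T_x(t)\\
+(b-e)(c-e)(d-e)\,T_{x-v}(t)+(f-b)(f-c)(f-d)\,T_{x+u}(t).
\end{multline*}
Along each of $\Z$ and $\Z-e$, the function $H$ vanishes far to the left and
tends to $1$ on the right. So the two telescoping sums are equal, and
$\Delta$ annihilates the left side. Apply $\Delta$ and divide by $aN(x)$ to
get \eqref{R2}.
\end{proof}

\begin{lemma}\label{l:lim}
If $x\in V$ is real and generic, and $0<f<1-e$, then
\[
L(x+nr)\sim\frac{n^{-2(f-e)-g-2}}{\pi\,\Gamma(g)\,\Gamma(n)^4}
\qquad(n\to\infty).
\]
\end{lemma}

\begin{proof}
We show that the term $t=0$ dominates \eqref{def}. By the table above,
\[
\frac{T_{x+nr}(t)}{T_{x+nr}(0)}=\frac{T_x(t)}{T_x(0)}
\prod_{j=0}^{n-1}\frac{1-t/(1-e+j)}{1+t/(f+j)}.
\]
Apart from $t=0$, only the positive values $t=1,2,\dots$ and
$t=1-e,2-e,\dots$ contribute. For $t>0$ each factor of the product has
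absolute value at most $1$, because $0<f<1-e$. Once $j>t$, the factor lies
between $0$ and $(1+t/(f+j))^{-1}$, so the product tends to $0$ by the
divergence of the harmonic series. Since $S_1$ and $S_e$ converge absolutely,
dominated convergence gives
\[
L(x+nr)\sim\frac{T_{x+nr}(0)}{N(x+nr)}
=\frac{\Gamma(1-e+n)}
{\pi\,\Gamma(g)\,\Gamma(f+n)\prod_\alpha\Gamma(1+\alpha-e+n)},
\]
where the equality is the reflection formula. Now use
$\Gamma(n+z)\sim n^z\Gamma(n)$ and $a+b+c+d=e+f+g-1$.
\end{proof}

\begin{proof}[Proof of (i)]
The matrix $A$ fixes the vectors $u$ and $v$. On $V$, the substitution
$x\mapsto Ax$ fixes $a$, $g$ and $f-e$, and it makes the interchanges
\begin{align*}
f-a&\leftrightarrow1+b-e,&1+c-e&\leftrightarrow1+d-e,\\
f-b&\leftrightarrow1+a-e,&f-c&\leftrightarrow f-d.
\end{align*}
So it fixes all four coefficients in Lemma~\ref{l:rec}, and also the right
side in Lemma~\ref{l:lim}.

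Let $U$ be the set of real $x\in V$ with
\[
a>0,\qquad g>a+1,\qquad e+f<0,\qquad e<\alpha<f\quad(\alpha=a,b,c,d).
\]
The four coefficients are positive on $U$, and $U+r\subset U$. If $x\in U$ is
generic, Lemma~\ref{l:lim} applies to both $x$ and $x+u$. The point
$(1,-3,2,2;-4;3,4)$ lies in $U$ and is fixed by $A$. Thus $U\cap A^{-1}U$ is
a nonempty open subset of $V\cap\mathbb R^7$.

Take $x\in U\cap A^{-1}U$ with $x$ and $Ax$ generic, and add $u$ and $v$
alternately:
\[
x_{2n}=x+nr,\qquad x_{2n+1}=x+u+nr,\qquad \ell_k=L(x_k),\qquad m_k=L(Ax_k).
\]
Apply \eqref{R1} at $x_{2n}$ and $Ax_{2n}$, and \eqref{R2} at $x_{2n+2}$ and
$Ax_{2n+2}$. This shows that $(\ell_k)$ and $(m_k)$ satisfy the same
recurrence
\[
z_k=p_kz_{k+1}+q_kz_{k+2}\quad(k\ge0),\qquad\text{with } p_k,q_k>0.
\]
By Lemma~\ref{l:lim}, $\ell_k>0$ for large $k$, and $m_k/\ell_k\to1$. So for
any $\varepsilon>0$ the two solutions
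$z_k=\varepsilon\ell_k\pm(\ell_k-m_k)$ are positive for large $k$. By
downward induction they are positive for all $k\ge0$. Hence
$|\ell_0-m_0|<\varepsilon\ell_0$ for every $\varepsilon>0$, that is,
$L(x)=L(Ax)$.

Such $x$ are dense in $U\cap A^{-1}U$. The entire function $L(x)-L(Ax)$
therefore vanishes on a nonempty open subset of $V\cap\mathbb R^7$, and hence
on $V$.
\end{proof}

\section{The groups: proof of (ii) and (iii)}\label{s:groups}

The following six functions are affine coordinates on $V$:
\begin{align*}
y_1&=a+d-b-c,&y_2&=a+c-b-d,&y_3&=a+b-c-d,\\
y_4&=e+f-g-1,&y_5&=e+g-f-1,&y_6&=f+g-e-1.
\end{align*}
Indeed, the last three determine $e,f,g$ and hence $a+b+c+d$, and then the
first three determine $a,b,c,d$. Since $V$ spans $\C^7$, an element of $M$ is
determined by its action on these coordinates.

The five generators
\[
(34),\quad(23),\quad(34)A,\quad(67),\quad(56)
\]
act as the transpositions $y_i\leftrightarrow y_{i+1}$ for $i=1,\dots,5$
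respectively. This is immediate except for $(34)A$, which adds
$g-c-d=(y_3-y_4)/2$ to each of $c,d,e,f$ and so interchanges $y_3$ and $y_4$.
The remaining generator $(12)$ acts as $(y_1,y_2)\mapsto(-y_2,-y_1)$. These
are the standard generators of $W(D_6)$, the group of signed permutations of
six coordinates with an even number of sign changes. Omitting $(56)$ leaves
the standard generators of $W(D_5)$. So $M=W(D_6)$, and $G=W(D_5)$ is the
stabilizer of the function $y_6$. The map $w_0$ is $y\mapsto-y$, the central
involution. This proves (ii).

A permutation matrix that preserves $V$ permutes $a,b,c,d$ and $e,f,g$
separately. If it also fixes $y_6$, then it fixes $e$ and lies in $\Sigma$.
This proves the first claim of (iii).

The generators of $\Sigma$ show that $\Sigma=W(D_3)\times S_2$ is the
stabilizer in $G$ of the set $\{y_4,y_5\}$, of order $48$. So the map
$\Sigma\mu\mapsto\{y_4\circ\mu,\,y_5\circ\mu\}$ identifies the right cosets
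of $\Sigma$ in $G$ with the $40$ pairs $\{\pm y_k,\pm y_l\}$,
$1\le k<l\le5$. Double cosets correspond to $\Sigma$-orbits of pairs. There
are six orbits, listed below with $i\ne i'$ in $\{1,2,3\}$ and $j\ne j'$ in
$\{4,5\}$.
\[
\begin{array}{c|c|c|l}
\text{orbit}&\text{size}&\mu&(y_1,\dots,y_5)\circ\mu\\ \hline
\{y_4,y_5\}&1&I&(y_1,y_2,y_3,y_4,y_5)\\
\{\pm y_i,y_j\}&12&A&(y_2,y_1,y_4,y_3,y_5)\\
\{\pm y_i,\pm y_{i'}\}&12&C^2&(-y_5,y_2,-y_4,y_3,y_1)\\
\{\pm y_i,-y_j\}&12&C^3&(-y_3,-y_2,-y_5,y_1,-y_4)\\
\{-y_j,y_{j'}\}&2&B^3&(-y_1,-y_2,-y_3,-y_4,y_5)\\
\{-y_4,-y_5\}&1&C^4&(-y_1,y_2,-y_3,-y_4,-y_5)
\end{array}
\]
The powers in the last column are found by iterating
\[
B:\ y\mapsto(-y_4,-y_2,y_1,y_3,y_5),\qquad
C:\ y\mapsto(-y_4,-y_2,y_1,y_5,y_3).
\]
In each row the last two entries form a pair in the stated orbit. Rewriting
the last column in terms of $a,\dots,g$ gives the table in (iii).\qed

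\section{The three-term relations: proof of (iv)}

Since $G$ is the stabilizer of $y_6$, the right cosets $G\mu$ in $M$
correspond to the twelve functions $y_6\circ\mu=\pm y_i$. Label the coset $i$
or $\bar\imath$ according to the sign. By (i), $L(\mu x)$ depends only on the
label, and we denote it by $L_i$ or $L_{\bar\imath}$. This agrees with the
notation of Section~1, and $w_0$ interchanges $i$ and $\bar\imath$.

The coherent triples are the $\binom63\cdot2^3=160$ sets
$\{\pm y_i,\pm y_j,\pm y_k\}$ with distinct indices. The incoherent triples
are the $6\cdot10=60$ sets $\{y_i,-y_i,\pm y_j\}$ with $i\neq j$. Signed
permutations act transitively on each class. So does $M$, because the parity
of the number of sign changes can be corrected on an unused coordinate. It
remains to prove \eqref{coh} and \eqref{incoh}. All their terms are entire,
so we may assume that $x$ is generic.

The point is that each difference $S_p-S_q$ is a multiple of one of the
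twelve functions. Let
\[
x'=(1+a-f,\,1+b-f,\,1+c-f,\,1+d-f;\ 1+g-f;\ 1+e-f,\ 2-f)\in V.
\]
Its coordinates are $(y_1,y_2,y_3,y_5,-y_4,-y_6)$, so $L(x')=L_{\bar6}$. Also
$T_{x'}(t)=T_x(t+1-f)$. Thus \eqref{def} at $x$ and at $x'$ gives the first
row of
\begin{align*}
S_1-S_e&=P_1P_e\sin\pi e\;L_6,&S_f-S_g&=P_fP_g\sin\pi(f-g)\,L_{\bar6},\\
S_1-S_f&=P_1P_f\sin\pi f\;L_5,&S_g-S_e&=P_gP_e\sin\pi(g-e)\,L_{\bar5},\\
S_1-S_g&=P_1P_g\sin\pi g\;L_4,&S_e-S_f&=P_eP_f\sin\pi(e-f)\,L_{\bar4}.
\end{align*}
The other rows follow by permuting $e,f,g$ cyclically. This leaves $T_x$
unchanged and permutes $y_6,y_5,y_4$ in the same way.

The three differences in the right column add up to zero. Dividing by
$P_eP_fP_g$ gives
\[
\frac{\sin\pi(f-g)}{P_e}L_{\bar6}+\frac{\sin\pi(g-e)}{P_f}L_{\bar5}
+\frac{\sin\pi(e-f)}{P_g}L_{\bar4}=0.
\]
The substitution $x\mapsto w_0x$ removes the bars, changes the sign of each
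sine, and turns $P_e,P_f,P_g$ into $Q_e,Q_f,Q_g$. This gives \eqref{coh}.

Likewise, dividing $(S_1-S_f)+(S_f-S_g)-(S_1-S_g)=0$ by $P_1P_fP_g$ gives
\[
\frac{\sin\pi f}{P_g}L_5+\frac{\sin\pi(f-g)}{P_1}L_{\bar6}
-\frac{\sin\pi g}{P_f}L_4=0.
\]
Multiply this by $\sin\pi(e-f)/Q_g$, and add \eqref{coh} multiplied by
$(\sin\pi g)/P_f$. The terms in $L_4$ cancel, and what remains is
\eqref{incoh}. This completes the proof of the theorem.\qed

\end{document}
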